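\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}
\title[Sharp inequalities for logarithmic gases]{Sharp Moser--Trudinger--Adams inequalities for logarithmic gases on $\R^n$ at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N$ particles in $\R^n$ with logarithmic repulsion, we bound the exponential moments of a linear statistic by the $H^{n/2}$ seminorm of the test function alone, with the optimal coefficient for every $N$ and every inverse temperature $\beta$. For the planar Coulomb gas we show that Berman's deviation inequalities, which were known for $\beta\le1$ and fail for $\beta>2$, hold for all $\beta\le2$. This solves a problem posed by Berman.
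\end{abstract}
\maketitle

\section{Introduction}

The inequalities of Moser \cite{Moser}, Onofri \cite{Onofri}, Adams \cite{Adams} and Beckner \cite{Beckner} bound the mean of $e^{u(x)}$, where $x$ is one random point, by a conformally invariant energy of $u$. Versions for several mutually repelling points on $\mathbb S^2$ were found by Gillet--Soul\'e \cite{GS} and Fang \cite{Fang} in the study of regularized determinants, and were put in sharp form by Berman \cite{Berman10}. These versions concern the one temperature at which the points form a determinantal process.

Here we allow every temperature and every dimension $n\ge1$. For $\beta>0$ and $q\in\R$, consider the probability measure
\begin{equation}\label{gibbs}
d\PP=\frac{1}{Z_N(\phi)}\prod_{i<j}|x_i-x_j|^{2\beta}\prod_{i=1}^N e^{-\beta(N+q)\phi(x_i)}\,dx_i
\end{equation}
on $(\R^n)^N$, and let $\E$ be its expectation. For $n=2$ this is the Coulomb gas. It is determinantal for $\beta=1$, and the integers $\beta\ge2$ give the Laughlin states. Put $\psi(x)=\log(1+|x|^2)$. We always assume that $\phi:\R^n\to(-\infty,\infty]$ is lower semicontinuous, that it is finite on a set of positive measure, and that $\varphi:=\phi-\psi$ is bounded below. We also assume
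\begin{equation}\label{eps}
\epsilon:=\frac{2\beta(q+1)}{n}-1>0,
\end{equation}
which makes $Z_N(\phi)$ finite. Set
\[
d(x,y)=\frac{|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}},\qquad I(\nu)=\iint\log\frac1{d(x,y)}\,d\nu(x)\,d\nu(y).
\]
The \emph{equilibrium measure} $\nu_\phi$ is the probability measure attaining
\[
\cF(\phi)=\min_\nu\Big\{I(\nu)+\int\varphi\,d\nu\Big\}.
\]
We say that it has \emph{finite entropy} if its relative entropy $\Ent(\nu_\phi|\sigma)$ is finite, where $\sigma$ is the probability measure proportional to $(1+|x|^2)^{-n}dx$. This holds, for example, if $\nu_\phi$ has a bounded density with compact support. Test functions are taken from $\cH=W^{\frac n2,2}(\mathbb S^n)$ and are carried to $\R^n$ by stereographic projection. We write
\[
\|u\|^2=\frac{2}{(n-1)!\,|\mathbb S^n|}\int_{\R^n}|(-\Delta)^{\frac n4}u|^2\,dx .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
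Let $\beta>0$, assume \eqref{eps}, and suppose that $\nu_\phi$ has finite entropy. Put
\[
\theta=n\min\{\epsilon,1\},\qquad \gamma_N=\min\Big\{\theta,\ \beta+\frac{\theta-\beta}{N}\Big\}.
\]
There is $C=C(n,\beta,q,\phi)$ such that, for all $N\ge1$ and $u\in\cH$,
\begin{equation}\label{main}
\log\E\exp\Big(\sum_{i=1}^Nu(x_i)-N\int u\,d\nu_\phi\Big)\le\frac{\|u\|^2}{4\gamma_N}+CN+\delta N\log N .
\end{equation}
Here $\delta=0$, except that $\delta=1-\epsilon$ when both $\epsilon<1$ and $\beta\ge n\epsilon$.

Suppose also that $\phi$ is bounded on some ball if $\epsilon\ge1$, and that $\varphi$ is bounded near infinity if $\epsilon<1$. Then for each fixed $N$ the coefficient $1/(4\gamma_N)$ cannot be lowered, whatever the additive constant.
\end{theorem}

The point of \eqref{main} is that only the critical seminorm of $u$ occurs. For more regular $u$ much is known about Coulomb gases at all temperatures. Chafa\"i, Hardy and Ma\"ida \cite{CHM} proved concentration for Lipschitz functions. Lebl\'e--Serfaty \cite{LS18}, Bauerschmidt--Bourgade--Nikula--Yau \cite{BBNY} and Serfaty \cite{Serfaty} obtained finer bounds and central limit theorems for smoother ones. For the Dirichlet norm alone, the best result we know is due to Berman. It concerns the value
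\[
q=p:=\frac n\beta-1,
\]
for which $\epsilon=1$.

\begin{theorem}[Theorems 1.1 and 1.2 in \cite{Berman19}]\label{thm:berman}
Let $n=2$, $q=p$ and $\beta\le1$. There are numbers $\varepsilon_N$, depending only on $N$, $\beta$ and $\phi$, such that for all $u\in\cH$
\begin{equation}\label{berman}
\begin{aligned}
\frac{\log\E\, e^{-\beta(N+p)\sum_i u(x_i)}}{\beta N(N+p)}&\le\cF(\phi)-\cF(\phi+u)+\varepsilon_N\\
&\le-\int u\,d\nu_\phi+\frac14\|u\|^2+\varepsilon_N .
\end{aligned}
\end{equation}
\end{theorem}

Berman has $\varepsilon_N=O(N^{-1}\log N)$ under an upper bound on $\Delta\phi$, and $\varepsilon_N=O(N^{-1})$ under stronger regularity assumptions on $\phi$ and on the support of $\nu_\phi$. He shows that the inequalities fail for $\beta>2$, and he states the range $1<\beta<2$ as an open problem \cite[Section 1.2]{Berman19}. The next theorem solves this problem, includes the endpoint, and determines for $\beta<n$ when the error is $O(N^{-1})$. Define
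\[
D_N(\phi)=-\log Z_N(\phi)-\beta N(N+p)\cF(\phi)+\frac\beta nN\log N .
\]

\begin{theorem}\label{thm:second}
Let $n\ge1$, $q=p$ and $0<\beta\le n$. There is a constant $C_n$, depending only on $n$, such that the following hold for every $\phi$.
\begin{enumerate}
\item For all $N\ge1$ we have $D_N(\phi)\ge-C_nN$, and \eqref{berman} holds for all $u\in\cH$ with
\[
\varepsilon_N=\frac{D_N(\phi)+C_nN}{\beta N(N+p)}.
\]
\item For all $N\ge1$ we have $D_N(\phi)\le N\big(\Ent(\nu_\phi|\sigma)+C_n\big)$.
\item If $\beta<n$, then, whether or not the entropy is finite,
\[
\liminf_{N\to\infty}\frac{D_N(\phi)}N\ge\Big(1-\frac\beta n\Big)\big(\Ent(\nu_\phi|\sigma)-nI(\nu_\phi)\big)-C_n .
\]
\end{enumerate}
\end{theorem}

By the optimality statement in Theorem \ref{thm:main}, \eqref{berman} fails for $\beta>n$ and $N\ge2$. So the range $\beta\le n$ is sharp. For $n=1$ it agrees with the threshold announced in \cite{Berman19}. Theorem \ref{thm:main} also shows what replaces \eqref{berman} beyond the threshold. In the plane, with $q=p$, the best coefficient of $\int|\nabla u|^2dx$ in \eqref{main} is $\frac{N}{8\pi(\beta(N-1)+2)}$ for $\beta\le2$, and it is Moser's constant $\frac1{16\pi}$ for every $\beta\ge2$.

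Our starting point is the work of Li and Ma \cite{LiMa} on complete metrics with prescribed $Q$-curvature, which follows McOwen \cite{McOwen} in dimension two. They absorb the logarithmic growth of the conformal factor into a weight, regard that weight as a cone point of the sphere, and compare the total curvature with the constant in a weighted Moser--Trudinger--Adams inequality. We treat \eqref{gibbs} in the same way. The growth of the interaction produces their weight, with the index \eqref{eps}, and their inequality corresponds to the case $N=1$ of \eqref{main}. The new step is the passage from one particle to many. We cut the one-particle density into $O(N)$ pieces of mass less than one, at places determined by the integer parts of the masses of dyadic cubes. Applying the dual form of the weighted inequality to each piece bounds the correlation energy by the entropy, with the exact coefficient. When $\beta<\theta$ some entropy is left over. A second application of the weighted inequality, with a shifted cone index, converts it into the term $(\theta-\beta)/N$ of $\gamma_N$.

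Lower bounds for the correlation energy in terms of the density go back to Lieb and Oxford \cite{LO}, and a logarithmic version in the plane is given in \cite{LNSS}. We need such a bound with the exact coefficient of the entropy and with no other dependence on the density, and we do not know of an earlier one. For regular potentials, the cancellation of the entropy at $\beta=n$ is already visible in the expansion of the free energy due to Lebl\'e and Serfaty \cite{LS17}.

Section \ref{sec2} collects the facts about function spaces, energy and entropy that we use. Section \ref{sec3} proves the weighted Lieb--Oxford type inequality. Theorems \ref{thm:main} and \ref{thm:second} are proved in Section \ref{sec4}.

\section{Function spaces, energy and entropy}\label{sec2}

We identify $\R^n\cup\{\infty\}$ with a sphere $\Sigma\subset\R^{n+1}$ of diameter one. Then $d\le1$ is the Euclidean distance of $\R^{n+1}$, and $\sigma$ is the uniform probability measure. We extend $\varphi$ to $\infty$ by its lower limit. For measures $\nu,\nu'$ on $\Sigma$ put
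\[
U^\nu(x)=\int\log\frac1{d(x,y)}\,d\nu(y)\ge0,\qquad I(\nu,\nu')=\int U^\nu d\nu' .
\]
The kernel $\log(1/d)$ acts on the spherical harmonics of degree $k\ge1$ in $L^2(\sigma)$ with eigenvalue $\lambda_k=\frac{(n-1)!\,\Gamma(k)}{2\Gamma(k+n)}$. Moreover $\|u\|^2=\sum_{k\ge1}\lambda_k^{-1}\|u_k\|_{L^2(\sigma)}^2$, where $u_k$ is the component of $u$ of degree $k$; see \cite{Beckner}. So $I$ is positive definite on differences of probability measures of finite energy. For two such measures and smooth $u$,
\begin{equation}\label{dual}
\Big|\int u\,d(\nu-\nu')\Big|\le\|u\|\,I(\nu-\nu')^{\frac12},\qquad I(\nu)=I(\sigma)+I(\nu-\sigma).
\end{equation}
For $u\in\cH$ and $I(\nu)<\infty$, we define $\int u\,d\nu$ by continuous extension from smooth functions. It is the integral of the quasi-continuous representative of $u$. This gives a meaning to $\cF(\phi+u)$, as an infimum over measures of finite energy.

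The minimizer $\nu_\phi$ exists by lower semicontinuity and is unique by strict convexity. If $I(\nu)$ and $\int\varphi\,d\nu$ are finite, then
\begin{equation}\label{split}
I(\nu)+\int\varphi\,d\nu=\cF(\phi)+I(\nu-\nu_\phi)+\zeta(\nu),
\end{equation}
where
\[
\zeta(\nu):=\int\varphi\,d\nu+2I(\nu,\nu_\phi)-I(\nu_\phi)-\cF(\phi).
\]
The function $\zeta$ is affine and vanishes at $\nu_\phi$. Minimality along the segment from $\nu_\phi$ to $\nu$, and then $I(\nu,\nu_\phi)\ge0$, give
\begin{equation}\label{zeta}
\zeta(\nu)\ge0,\qquad\int\varphi\,d\nu\le\zeta(\nu)+I(\nu_\phi)+\cF(\phi).
\end{equation}
From \eqref{dual}--\eqref{zeta} we get, for $u\in\cH$,
\begin{equation}\label{Fu}
-\frac14\|u\|^2\le\cF(\phi+u)-\cF(\phi)-\int u\,d\nu_\phi\le0 .
\end{equation}
Thus the concave function $u\mapsto\cF(\phi+u)$ is locally bounded on $\cH$, and hence continuous.

For any $\epsilon>0$, let $\mu_\epsilon$ be the probability measure proportional to
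\[
(1+|x|^2)^{-\frac{n(1+\epsilon)}2}dx .
\]
This is the weight of \cite{LiMa}, and $\mu_1=\sigma$. In the chart $y=x/|x|^2$ its density near $y=0$ is comparable to $|y|^{n(\epsilon-1)}$, the volume density of a cone.

Recall that $\Ent(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and that it is $+\infty$ otherwise. For $f\ge0$,
\begin{equation}\label{entineq}
\int f\,d\nu\le\Ent(\nu|\mu)+\log\int e^fd\mu .
\end{equation}
Taking $f=\frac12\log(1/d(x,\cdot))$ shows that $U^\nu$ is bounded when $\Ent(\nu|\sigma)<\infty$. Taking for $f$ a small multiple of $\psi$ shows that $\int\psi\,d\nu<\infty$ whenever $\nu$ has finite entropy with respect to some $\mu_\epsilon$. In that case, for every $\epsilon>0$,
\begin{equation}\label{shift}
\Ent(\nu|\mu_\epsilon)=\Ent(\nu|\sigma)+\frac n2(\epsilon-1)\int\psi\,d\nu+c(n,\epsilon)<\infty .
\end{equation}

For even $n$, the weighted inequality of \cite[Section 3]{LiMa} gives
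\[
\log\int e^{u}d\mu_\epsilon\le\int u\,d\mu_\epsilon+\frac{\|u\|^2}{4n\min\{\epsilon,1\}}+C ;
\]
the case $n=2$ is due to Troyanov \cite{Troyanov}. We use its dual form. To cover odd $n$ as well, we include a short proof by a radial stretching, a device used in \cite{AS}.

\begin{lemma}\label{lem:hls}
Let $\epsilon>0$ and $\theta=n\min\{\epsilon,1\}$. Every probability measure $\nu$ on $\Sigma$ satisfies
\[
\theta I(\nu)\le\Ent(\nu|\mu_\epsilon)+C(n,\epsilon).
\]
\end{lemma}

\begin{proof}
For $\epsilon=1$ this is the logarithmic Hardy--Littlewood--Sobolev inequality $n(I(\nu)-I(\sigma))\le\Ent(\nu|\sigma)$ of Carlen--Loss \cite{CL} and Beckner \cite{Beckner}. For $\epsilon>1$ it then follows from $\mu_\epsilon\le C\sigma$.

Let $\epsilon<1$. Define a homeomorphism $T$ of $\Sigma$ by $T(y)=|y|^{\epsilon-1}y$ on the hemisphere $|y|\le1$, and by the identity on the other hemisphere. Its Jacobian for $0<|y|<1$ is $\epsilon|y|^{n(\epsilon-1)}$, so $T_*\mu_\epsilon\le C\sigma$. Also $d(Tx,Tx')\le Cd(x,x')^\epsilon$. Therefore
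\[
\Ent(\nu|\mu_\epsilon)=\Ent(T_*\nu|T_*\mu_\epsilon)\ge nI(T_*\nu)-C\ge n\epsilon I(\nu)-C.\qedhere
\]
\end{proof}

\section{A weighted Lieb--Oxford type inequality}\label{sec3}

For $x\in\Sigma^N$ put
\[
H(x)=\sum_{i\ne j}\log\frac1{d(x_i,x_j)}\ge0 .
\]
If $\Pi$ is a probability measure on $\Sigma^N$, its \emph{mean marginal} $\nu$ is the average of its $N$ one-particle marginals. In this section $\epsilon>0$ is arbitrary, and $\theta$, $\gamma_N$, $\delta$ are defined from $\epsilon$ and $\beta$ as in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:LO}
There is $C=C(n,\epsilon)$ such that, for every $N$ and every $\Pi$ whose mean marginal $\nu$ has finite entropy,
\begin{equation}\label{LO}
\int H\,d\Pi\ge N^2I(\nu)-\frac N\theta\big(\log N+\Ent(\nu|\mu_\epsilon)\big)-CN .
\end{equation}
\end{theorem}

For $\epsilon=1$ and $\rho\,dx=N\nu$, the terms containing $\psi$ cancel and \eqref{LO} becomes
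\[
\int\sum_{i<j}\log\frac1{|x_i-x_j|}\,d\Pi\ge\frac12\iint\rho(x)\rho(y)\log\frac1{|x-y|}\,dx\,dy-\frac1{2n}\int\rho\log\rho\,dx-CN .
\]
Dilations show that no other coefficient of $\int\rho\log\rho$ is possible. We will use the theorem through the following consequence.

\begin{cor}\label{cor:free}
Let $0<\beta\le\theta$ and $\Ent(\Pi|\mu_\epsilon^{\otimes N})<\infty$. Then, with $C=C(n,\beta,\epsilon)$,
\begin{equation}\label{free}
\Ent(\Pi|\mu_\epsilon^{\otimes N})+\beta\int H\,d\Pi\ge\gamma_NN^2I(\nu)-\Big(\frac\beta n+\delta\Big)N\log N-CN .
\end{equation}
For $\epsilon=1$ we have more precisely
\begin{equation}\label{free1}
\begin{aligned}
\Ent(\Pi|\sigma^{\otimes N})+\beta\int H\,d\Pi\ge{}&\gamma_NN^2I(\nu)-\frac\beta nN\log N-C_nN\\
&+\Big(1-\frac\beta n\Big)N\big(\Ent(\nu|\sigma)-nI(\nu)\big).
\end{aligned}
\end{equation}
\end{cor}

The proof of Theorem \ref{thm:LO} needs two lemmas. The first expresses the kernel through indicator functions, in the manner of Fefferman--de la Llave \cite{FdL} and Graf--Schenker \cite{GrafSchenker}. Such representations are a standard route to Lieb--Oxford bounds; see for instance \cite{LNP}.

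Choose $s\in[1,2)$ with law $ds/(s\log2)$. Take the tiling of $\R^{n+1}$ by half-open cubes of side $s$, translate it by a uniform vector in $[0,s)^{n+1}$, and apply a uniform random rotation. These cubes form generation $0$. Repeated bisection gives generation $k$, with side $s2^{-k}$. Let $\cD$ be the family of all these cubes, and let $\langle\cdot\rangle$ denote the average over the random choices. Two points of one cube of generation $k$ are at distance at most $2^{1-k}\sqrt{n+1}$. Hence, for every $\cD$ and every probability measure $\nu$ on $\Sigma$,
\begin{equation}\label{dyadicupper}
\log2\sum_{Q\in\cD}\nu(Q)^2\le I(\nu)+C_n .
\end{equation}

\begin{lemma}\label{lem:kernel}
For $x,y\in\Sigma$,
\[
\log\frac1{d(x,y)}=\log2\,\Big\langle\sum_{Q\in\cD}1_Q(x)1_Q(y)\Big\rangle+R(x,y).
\]
Here $R$ is continuous, $R(x,x)=R_0$ is a constant, and $R(\tau):=\iint R\,d\tau\,d\tau\ge0$ for every signed measure $\tau$ of total mass zero.
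\end{lemma}

\begin{proof}
For a randomly placed tiling by cubes of side $t$, the probability that $x$ and $y$ lie in one cube is $\kappa(d(x,y)/t)$, where $\kappa(r)$ is the mean of $\prod_i(1-r|e_i|)_+$ over unit vectors $e$. So $\kappa$ is Lipschitz with compact support, $\kappa(0)=1$, and each kernel $\kappa(d/t)$ is positive semidefinite. The first term on the right side of the claimed formula equals $\int_0^2\kappa(d/t)\,dt/t$. Now
\[
\int_0^2\kappa\Big(\frac dt\Big)\frac{dt}t+\int_2^\infty\Big(\kappa\Big(\frac dt\Big)-1\Big)\frac{dt}t
=\int_{d/2}^\infty\kappa(r)\frac{dr}r+\int_0^{d/2}(\kappa(r)-1)\frac{dr}r .
\]
The derivative of this expression with respect to $\log d$ is $-1$, so it equals $\log(1/d)-R_0$ for some constant $R_0$. The kernel $R=R_0+\int_2^\infty(\kappa(d/t)-1)\,dt/t$ has the stated properties.
\end{proof}

For $m\ge0$ let $\{m\}=m-\lfloor m\rfloor$, and put
\[
\Phi(m)=\lfloor m\rfloor+\{m\}^2=m-\{m\}(1-\{m\}).
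\]
Let $X$ be an integer-valued random variable with mean $m$. Taking the mean of $(X-\lfloor m\rfloor)(X-\lfloor m\rfloor-1)\ge0$ gives Yamada's inequality \cite{Yamada}:
\begin{equation}\label{yamada}
\text{the mean of }X(X-1)\text{ is at least }m^2-\Phi(m).
\end{equation}
The second lemma bounds $\Phi$, on all cubes at once, by a sum of one-particle terms.

\begin{lemma}\label{lem:cut}
Fix $\cD$, and let $\rho$ be a measure on $\Sigma$ of mass $N$ without atoms. Up to a $\rho$-null set, $\Sigma$ has a partition into Borel sets $E_1,\dots,E_J$ with $J\le2^{n+1}(2N+1)$ and $0<\rho(E_j)<1$, such that
\begin{equation}\label{cut}
\Phi(\rho(Q))\le\sum_{j=1}^J\frac{\rho(E_j\cap Q)^2}{\rho(E_j)}\qquad\text{for every }Q\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
Put $h(Q)=\lfloor\rho(Q)\rfloor$. The values of $h$ on the children of $Q$ add up to at most $h(Q)$. Since $\rho$ has no atoms, only finitely many cubes have $h\ge1$. Call $Q$ \emph{critical} if $h(Q)>h(Q')$ for every child $Q'$. If $h(Q)\ge1$ and $Q$ is not critical, then one child has the same value of $h$ and all the others have $h=0$.

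A cube $Q$ with $h(Q)\ge1$ contains at most $2h(Q)-1$ critical cubes. We check this by induction, starting from the smallest cubes. The step is clear if $Q$ is not critical. If $Q$ is critical, let $h_1,\dots,h_r$ be the positive values of $h$ on its children. The count is at most $1+\sum_i(2h_i-1)$. This is at most $2h(Q)-1$ when $r=0$ or $r\ge2$, and also when $r=1$, because then $h_1\le h(Q)-1$. So there are at most $2N$ critical cubes in all.

For a cube $A$ with $h(A)=0$ put $A'=\emptyset$. If $h(A)\ge1$, descend from $A$ through children with the same value of $h$ until a critical cube is reached, and call that cube $A'$. It may equal $A$. Define a family $\cS$ recursively. It contains the cubes of generation $0$ that meet $\Sigma$, of which there are at most $2^{n+1}$. With each $A$ such that $A'\neq\emptyset$, it also contains the children of $A'$. Then $\cS$ has at most $2^{n+1}(2N+1)$ members.

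For $A\in\cS$ put $E_A=A\setminus A'$. The numbers $\rho(A)$ and $\rho(A')$ have the same integer part, so $\rho(E_A)<1$. By construction the sets $E_A$ are disjoint, they cover $\Sigma$, and each $A'$ is a union of some of them. Let the $E_j$ be the sets $E_A\cap\Sigma$ of positive mass.

To prove \eqref{cut}, we may assume $m=\rho(Q)>0$. Let $A$ be the smallest member of $\cS$ containing $Q$. Then $Q$ is not strictly contained in $A'$, so there are two cases.

If $Q\cap A'=\emptyset$, then $Q\subset E_A$ and $m<1$. The right side of \eqref{cut} is $m^2/\rho(E_A)\ge m^2=\Phi(m)$.

Otherwise $\emptyset\ne A'\subset Q\subset A$. Put $a=\rho(Q\setminus A')$ and $b=\rho(A\setminus Q)$. The right side of \eqref{cut} is
\[
\rho(A')+\frac{a^2}{a+b}=m-\frac{ab}{a+b},
\]
where the fractions are read as $0$ if $a=b=0$. Since $h(A')=h(Q)=h(A)$, we have $a\le\{m\}$ and $b\le1-\{m\}$. The function $ab/(a+b)$ is nondecreasing in both variables, so it is at most $\{m\}(1-\{m\})$. This proves \eqref{cut}.
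\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LO}]
Let $\rho=N\nu$, and let $N_Q(x)$ be the number of indices $i$ with $x_i\in Q$. Its mean under $\Pi$ is $\rho(Q)$. By Lemma \ref{lem:hls}, $I(\nu)$ is finite. With $\tau_x=\sum_i\delta_{x_i}-\rho$ we have
\[
\int\sum_{i\ne j}R(x_i,x_j)\,d\Pi-R(\rho)=\int R(\tau_x)\,d\Pi(x)-NR_0\ge-NR_0 .
\]
Lemma \ref{lem:kernel} and \eqref{yamada}, applied to each $N_Q$, therefore give
\begin{equation}\label{step1}
\int H\,d\Pi-N^2I(\nu)\ge-\log2\,\Big\langle\sum_{Q\in\cD}\Phi(\rho(Q))\Big\rangle-NR_0 .
\end{equation}

Fix $\cD$ and take the partition of Lemma \ref{lem:cut}. Put $m_j=\rho(E_j)$ and $\nu_j=m_j^{-1}1_{E_j}\rho$. By \eqref{cut}, \eqref{dyadicupper} and Lemma \ref{lem:hls},
\begin{align*}
\log2\sum_Q\Phi(\rho(Q))&\le\sum_jm_j\log2\sum_Q\nu_j(Q)^2\\
&\le\sum_jm_j\big(I(\nu_j)+C\big)\le\frac1\theta\sum_jm_j\Ent(\nu_j|\mu_\epsilon)+CN .
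\end{align*}
Since the $E_j$ are disjoint,
\[
\sum_jm_j\Ent(\nu_j|\mu_\epsilon)=N\log N+N\Ent(\nu|\mu_\epsilon)+\sum_jm_j\log\frac1{m_j}.
\]
The last sum is at most $J/e\le CN$. These bounds do not depend on $\cD$, and inserting them in \eqref{step1} proves \eqref{LO}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Relative entropy with respect to a product measure is superadditive and convex. Hence
\begin{equation}\label{super}
\Ent(\Pi|\mu_\epsilon^{\otimes N})\ge N\Ent(\nu|\mu_\epsilon).
\end{equation}
Since $\beta\le\theta$, we have $\gamma_NN^2=\beta N^2+(\theta-\beta)N$.

For $\epsilon=1$, adding $\beta$ times \eqref{LO} to \eqref{super} gives \eqref{free1}, and Lemma \ref{lem:hls} then gives \eqref{free}. The case $\epsilon>1$ follows because $\mu_\epsilon\le C\sigma$.

Let $\epsilon<1$ and $\beta<n\epsilon$. Introduce the shifted cone index
\[
\epsilon'=\frac{n\epsilon-\beta}{n-\beta}\in(0,1),
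\]
which satisfies $(1-\frac\beta n)(\epsilon'-1)=\epsilon-1$. By \eqref{shift} and Lemma \ref{lem:hls} with index $\epsilon'$,
\[
\Ent(\nu|\mu_\epsilon)-\frac\beta n\Ent(\nu|\sigma)=\Big(1-\frac\beta n\Big)\Ent(\nu|\mu_{\epsilon'})+c\ge(n\epsilon-\beta)I(\nu)-C .
\]
Together with \eqref{super} and the case of index $1$ of \eqref{LO}, this gives \eqref{free} with $\delta=0$.

Finally let $\epsilon<1$ and $\beta=n\epsilon=\theta$. Add $\theta$ times \eqref{LO}, with index $\epsilon$, to \eqref{super}. The resulting lower bound is $\theta N^2I(\nu)-N\log N-CN$. This is \eqref{free}, since $\frac\beta n+\delta=1$.
\end{proof}

\section{Proof of the main theorems}\label{sec4}

We first prove two estimates that involve a fixed measure of finite entropy. The first provides a trial state. It is the equal-area partition argument of \cite{RSZ}, adapted to a general measure by means of a space-filling curve.

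\begin{lemma}\label{lem:trial}
Let $\nu_0$ be a probability measure of finite entropy. For each $N$ there is a probability measure $\Pi$ on $\Sigma^N$ with mean marginal $\nu_0$ such that
\begin{gather*}
\Ent(\Pi|\mu_\epsilon^{\otimes N})\le N\Ent(\nu_0|\mu_\epsilon)+N,\\
\int H\,d\Pi\le N^2I(\nu_0)-\frac1nN\log N+C_nN .
\end{gather*}
\end{lemma}

\begin{proof}
Compose the Hilbert curve with a Lipschitz map of $[0,1]^n$ onto $\Sigma$. This gives a surjection $g:[0,1]\to\Sigma$ that is H\"older continuous of exponent $1/n$. The map $t(x)=\min g^{-1}(x)$ is Borel and injective, so $t_*\nu_0$ has no atoms. Divide $[0,1]$ into $N$ intervals of equal $t_*\nu_0$-measure, and let $A_1,\dots,A_N$ be their preimages under $t$. Then $\nu_0(A_j)=1/N$ and $\sum_j(\diam A_j)^n\le C_n$.

Let $\nu_j=N1_{A_j}\nu_0$, and let $\Pi$ be the symmetrization of $\nu_1\otimes\dots\otimes\nu_N$. Its marginals equal $\nu_0$. Its density with respect to $\nu_0^{\otimes N}$ is at most $N^N/N!\le e^N$, which gives the entropy bound. Moreover
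\[
\int H\,d\Pi=N^2I(\nu_0)-\sum_jI(\nu_j)\le N^2I(\nu_0)+\sum_j\log\diam A_j .
\]
By Jensen's inequality the last sum is at most $\frac Nn\log(C_n/N)$.
\end{proof}

The second estimate is needed only when $\beta>\theta$. Bounds of this kind are well known for bounded densities; see \cite{LS17,Serfaty}.

\begin{lemma}\label{lem:ground}
Let $\nu_0$ be a probability measure of finite entropy. For every $x\in\Sigma^N$,
\[
H(x)-2N\sum_iU^{\nu_0}(x_i)+N^2I(\nu_0)\ge-\frac1nN\log N-C_nN\big(1+\Ent(\nu_0|\sigma)\big).
\]
\end{lemma}

\begin{proof}
The potential $U^{\nu_0}$ is bounded, so we may assume that the $x_i$ are distinct. Put $m_Q=N\nu_0(Q)$. By Lemma \ref{lem:kernel}, the left side is at least
\[
\log2\,\Big\langle\sum_{Q\in\cD}e_Q\Big\rangle-NR_0,\qquad e_Q:=N_Q(N_Q-1)-2N_Qm_Q+m_Q^2 .
\]
Fix $\cD$ and let $k_0=\lceil\frac1n\log_2N\rceil$. Since $e_Q=(N_Q-m_Q)^2-N_Q$, the generations $k<k_0$ contribute at least $-Nk_0$ to the sum.

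If $N_Q=0$, then $e_Q\ge0$. If $N_Q\ge1$, then
\[
e_Q=(N_Q-1-m_Q)^2+(N_Q-1)-2m_Q\ge-2m_Q .
\]
So the generations $k\ge k_0$ contribute at least $-2N\int w\,d\nu_0$, where $w(y)$ counts the occupied cubes of these generations that contain $y$. For each integer $j\ge0$, the set $\{w>j\}$ is covered by at most $N$ cubes of generation $k_0+j$. Hence $\sigma(w>j)\le C_n2^{-nj}$, and $\int2^{w/2}d\sigma\le C_n$. Now \eqref{entineq} gives $\int w\,d\nu_0\le C_n(1+\Ent(\nu_0|\sigma))$, and the lemma follows.
\end{proof}

We now move the gas to the sphere. Adding a constant to $\phi$ changes neither $\PP$ nor $D_N(\phi)$, so we assume $\varphi\ge0$. We have
\[
\prod_{i<j}|x_i-x_j|^{2\beta}=e^{-\beta H(x)}\prod_ie^{\beta(N-1)\psi(x_i)},\qquad\beta(q+1)=\frac{n(1+\epsilon)}2 .
\]
Therefore, with $W=\beta(N+q)\varphi\ge0$,
\begin{equation}\label{sphere}
d\PP=\widetilde Z_N^{-1}e^{-\beta H(x)-\sum_iW(x_i)}\,d\mu_\epsilon^{\otimes N},\qquad Z_N(\phi)=c(n,\epsilon)^N\widetilde Z_N .
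\end{equation}
For $\Pi$ with mean marginal $\nu$ put
\[
\cG(\Pi)=\Ent(\Pi|\mu_\epsilon^{\otimes N})+\beta\int H\,d\Pi+N\int W\,d\nu .
\]
The Gibbs variational principle (compare \cite{Kiessling}) states that $-\log\widetilde Z_N=\cG(\PP)=\min\cG$. For bounded continuous $u$ it gives
\begin{equation}\label{variational}
\log\E\,e^{\sum_iu(x_i)}=\min\cG+\sup_{\cG(\Pi)<\infty}\Big\{N\int u\,d\nu-\cG(\Pi)\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:trial} with $\nu_0=\nu_\phi$ gives
\begin{equation}\label{upperG}
\min\cG\le\beta N^2\cF(\phi)-\frac\beta nN\log N+CN .
\end{equation}

Next let $\cG(\Pi)<\infty$. Put $\beta_0=\min\{\beta,\theta\}$, so that $\gamma_N=\beta_0+(\theta-\beta_0)/N$. Apply Corollary \ref{cor:free} with $\beta_0$ in place of $\beta$. Bound the remaining term $(\beta-\beta_0)\int H\,d\Pi$ by Lemma \ref{lem:ground} with $\nu_0=\nu_\phi$. We obtain
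\begin{align*}
\cG(\Pi)\ge{}&\gamma_NN^2I(\nu)+(\beta-\beta_0)N^2\big(2I(\nu,\nu_\phi)-I(\nu_\phi)\big)+N\int W\,d\nu\\
&-\Big(\frac\beta n+\delta\Big)N\log N-CN .
\end{align*}
Let $M=(\gamma_N+\beta-\beta_0)N=\beta N+\theta-\beta_0$. By \eqref{split} and the definition of $\zeta$, the first three terms on the right add up to
\begin{equation}\label{regroup}
MN\cF(\phi)+\gamma_NN^2I(\nu-\nu_\phi)+N\Big[M\zeta(\nu)+\int(W-M\varphi)\,d\nu\Big].
\end{equation}
We have $W-M\varphi=-K\varphi$, where $K=\theta-\beta_0-\beta q$ does not depend on $N$, and $M-K=\beta(N+q)>0$. If $K\le0$, the bracket is nonnegative. If $K>0$, it is at least $(M-K)\zeta(\nu)-C\ge-C$ by \eqref{zeta}. Thus
\begin{equation}\label{lowerG}
\cG(\Pi)\ge\beta N^2\cF(\phi)+\gamma_NN^2I(\nu-\nu_\phi)-\Big(\frac\beta n+\delta\Big)N\log N-CN .
\end{equation}

Let $u$ be smooth on $\Sigma$. Insert \eqref{upperG} and \eqref{lowerG} in \eqref{variational}, and use \eqref{dual} with $t=NI(\nu-\nu_\phi)^{1/2}$. The left side of \eqref{main} is then at most
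\[
\sup_{t\ge0}\big(t\|u\|-\gamma_Nt^2\big)+CN+\delta N\log N=\frac{\|u\|^2}{4\gamma_N}+CN+\delta N\log N .
\]
A general $u\in\cH$ is a limit of smooth functions, both in $\cH$ and almost everywhere. Fatou's lemma gives \eqref{main} for $u$.

It remains to prove optimality. Fix $N$; constants may now depend on it. Let $a=\infty$ if $\epsilon<1$. If $\epsilon\ge1$, let $a$ be the center of a ball on which $\phi$ is bounded. Let $m=N$ if $\beta\le\theta$, and $m=1$ otherwise. In both cases
\[
\theta m+\beta m(m-1)=\gamma_Nm^2 .
\]
For small $r$ put $L=\log(1/r)$. Choose a probability measure $\nu_r$ supported in the $d$-ball $B_r(a)$, with a smooth density bounded by $Cr^{-n}$. Its potential $U_r$ is smooth and nonnegative, and
\[
U_r\ge L-C\ \text{ on }B_r(a),\qquad\|U_r\|^2=I(\nu_r-\sigma)\le L+C .
\]
Also $\int U_r\,d\nu_\phi=\int U^{\nu_\phi}d\nu_r\le C$.

Place $x_1,\dots,x_m$ in $m$ balls of radius $cr$ inside $B_r(a)$, at mutual distances at least $cr$. Place the other points in fixed separated balls, away from $a$, on which $\varphi$ is bounded. Each small ball has $\mu_\epsilon$-measure at least $c'r^\theta$. By \eqref{sphere}, this event has probability at least $c''r^{\gamma_Nm^2}$. For $u=2\gamma_NmU_r$, the left side of \eqref{main} is therefore at least
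\[
2\gamma_Nm^2L-\gamma_Nm^2L-C=\gamma_Nm^2L-C,
\]
while $\|u\|^2\le4\gamma_N^2m^2L+C$. Letting $r\to0$ shows that no coefficient below $1/(4\gamma_N)$ is possible.
\end{proof}

\begin{rem}
The usual scaling $q=0$ is covered for every $\beta>0$ if $\phi\ge(1+\eta)\psi-C$ for some $\eta>0$, without assuming \eqref{eps}. In this case \eqref{sphere} holds with the reference measure $\sigma$ and $W=\beta N\varphi+(\beta-n)\psi$. Take $\theta=n$. Since $0\le\psi\le C(1+\varphi)$, we have $|W-M\varphi|\le K(1+\varphi)$ for some $K$ independent of $N$. Once $M\ge K$, the function $W$ is bounded below, and the bracket in \eqref{regroup} is at least $-C$ by \eqref{zeta}. So if $\nu_\phi$ has finite entropy, the same proof gives \eqref{main} for all large $N$, with $\theta=n$ and $\delta=0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Here $\epsilon=1$, $p\ge0$ and $\beta(N+p)=\gamma_NN$. Let $\nu_N$ be the mean marginal of $\PP$. Apply \eqref{free1} to $\Pi=\PP$, and use \eqref{split}, \eqref{zeta} and \eqref{sphere}. This gives
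\begin{equation}\label{DN}
D_N(\phi)\ge\gamma_NN^2I(\nu_N-\nu_\phi)+\Big(1-\frac\beta n\Big)N\big(\Ent(\nu_N|\sigma)-nI(\nu_N)\big)-C_nN .
\end{equation}
By Lemma \ref{lem:hls}, $D_N(\phi)\ge-C_nN$ for every $\phi$.

If $u$ is smooth on $\Sigma$, this bound applies to $\phi+u$ as well. Since
\begin{align*}
\log\E\,e^{-\beta(N+p)\sum_iu(x_i)}&=\log\frac{Z_N(\phi+u)}{Z_N(\phi)}\\
&=\beta N(N+p)\big(\cF(\phi)-\cF(\phi+u)\big)+D_N(\phi)-D_N(\phi+u),
\end{align*}
we get the first inequality in \eqref{berman}. It extends to $u\in\cH$ by Fatou's lemma and the continuity of $u\mapsto\cF(\phi+u)$. The second inequality in \eqref{berman} follows from \eqref{Fu}. This proves (1).

For (2) we may assume that $\nu_\phi$ has finite entropy. By Lemma \ref{lem:trial},
\begin{align*}
-\log Z_N(\phi)\le{}&\beta N^2I(\nu_\phi)+\beta N(N+p)\int\varphi\,d\nu_\phi\\
&-\frac\beta nN\log N+N\big(\Ent(\nu_\phi|\sigma)+C_n\big).
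\end{align*}
The first two terms add up to at most $\beta N(N+p)\cF(\phi)$, because $p\ge0$ and $I(\nu_\phi)\ge0$. This proves (2).

For (3), take a subsequence along which $D_N(\phi)/N$ tends to its lower limit, which we may assume finite. By \eqref{DN}, Lemma \ref{lem:hls} and $\gamma_N\ge\beta$, we have $I(\nu_N-\nu_\phi)\to0$ along it. By \eqref{dual}, $\nu_N\to\nu_\phi$ weakly and $I(\nu_N)\to I(\nu_\phi)$. The claim now follows from \eqref{DN} and the lower semicontinuity of the entropy.
\end{proof}

\begin{rem}
The term $CN$ in \eqref{main} cannot be replaced by $o(N)$ in general. Let $q=p$ and $\beta<n$. Let $\varphi=-2U^{\nu_0}$, where $\nu_0$ is a probability measure with a smooth density, so that $\nu_\phi=\nu_0$. For $u=\gamma_NN\varphi$, the left side of \eqref{main} equals
\[
\frac{\|u\|^2}{4\gamma_N}+D_N(\phi)-D_N(\psi).
\]
A rapidly oscillating density makes $\Ent(\nu_0|\sigma)-nI(\nu_0)$ as large as we wish. Then $D_N(\phi)-D_N(\psi)\ge N$ for large $N$, by parts (2) and (3) of Theorem \ref{thm:second}.

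Two finer questions about the additive terms are not decided here. One is whether $CN$ can be dropped for the special potential $\phi=\psi$ with $q=p$ and $\beta\le n$, as it can when $n=2$ and $\beta=1$ \cite{Berman10}. The other is whether the term $\delta N\log N$, which occurs only for $\epsilon<1$, is optimal.
\end{rem}

\end{document}
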